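\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ck}{{\mathcal C}}
\newcommand{\Gk}{{\mathcal G}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Rk}{{\mathcal R}}
\newcommand{\Uk}{{\mathcal U}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\overline{\dim}_M}
\newcommand{\ldim}{\underline{\dim}_M}

\begin{document}

\title[Projections of carpets]{Minkowski and packing dimensions for projections of self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Minkowski and packing dimensions of projections of the self-affine carpets of Bedford--McMullen, Gatzouras--Lalley and Bara\'nski. Under an irrationality condition, both dimensions take a single value in all directions other than the two axes. This value is given by a variational principle, which we solve explicitly for Bedford--McMullen carpets. In three dimensions the corresponding statement is false, and the Minkowski dimension of a projection need not exist.
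\end{abstract}

\maketitle

\section{Introduction}

Projections of a planar Borel set $F$ to lines are, up to scaling, its images under the maps
$$
\pi_u(x,y)=x+uy .
$$
By Marstrand's theorem, $\dim_H(\pi_uF)=\min\{1,\dim_H F\}$ for almost every $u$. For dynamically defined sets one expects to know the exceptions. Ferguson, Jordan and Shmerkin \cite{FJS} proved that for self-affine carpets of irrational type the formula holds for \emph{every} $u\ne0$.

For the {\bf Minkowski} (box-counting) dimension $\dim_M$ and the {\bf packing} dimension $\dim_P$ there is no such formula. Almost all projections share a common value \cite{FH,How}, but this value depends on how the set is distributed over the scales. Carpets are the simplest self-affine sets with $\dim_HF<\dim_MF$, and the problem of finding the Minkowski and packing dimensions of their projections has remained open, even for almost every direction; see \cite{BFF,Fraser} and the recent survey \cite{Fal70}.

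The following was known. If $\dim_HF\ge\min\{1,\dim_MF\}$, the answer follows from \cite{FJS}. Falconer, Fraser and Shmerkin \cite{FFS} gave almost sure lower bounds, which show that typical projections preserve $\dim_M$ when the Assouad dimension is at most one. Burrell, Falconer and Fraser \cite{BFF} proved that $\udim(\pi_uF)<1$ for a Bedford--McMullen carpet with $\dim_HF<1$. Planar self-affine sets with strongly irreducible linear parts were recently treated by B\'ar\'any, K\"aenm\"aki and Kolossv\'ary \cite{BKK}; this class excludes carpets.

We solve the problem for the carpets considered in \cite{FJS}, in every direction $u\neq0$. Here is a special case.

\begin{prop}\label{prop-ex}
Let $F$ consist of the points $(\sum_k x_k3^{-k},\sum_k y_k8^{-k})$ with $(x_k,y_k)\in\{(0,0),(2,0),(2,3),(2,6)\}$ for all $k\ge1$. Put $\theta=\log_83$ and $p=(1-\log_32)/\theta$. Then for every $u\ne0$, both $\dim_M(\pi_uF)$ and $\dim_P(\pi_uF)$ are equal to
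$$
1-\frac\theta3-\theta(1-\theta)\bigl[p\log_3p+(1-p)\log_3(1-p)\bigr]=0.9627\ldots
$$
\end{prop}

This carpet has $\dim_HF=0.9328\ldots$ and $\dim_MF=0.9642\ldots$ So its Minkowski dimension drops under every projection, although it is less than one.

\medskip

More generally, fix integers $2\le m<n$ and a nonempty set of digits $D\subset\{0,\ldots,m-1\}\times\{0,\ldots,n-1\}$. The corresponding {\bf Bedford--McMullen carpet} is
$$
F=\Bigl\{\Bigl(\sum_{k\ge1}x_km^{-k},\sum_{k\ge1}y_kn^{-k}\Bigr):\ (x_k,y_k)\in D\Bigr\}.
$$
Let $N_1,\ldots,N_M$ be the cardinalities of the nonempty columns of $D$, and put
$$
\theta=\frac{\log m}{\log n},\qquad P(\tau)=\log_m\sum_{i=1}^MN_i^\tau ,
$$
$$
a(\tau)=P(\tau)-\tau P'(\tau),\qquad b(\tau)=\theta P'(\tau).
$$
By \cite{Bedf,McM}, $\dim_HF=P(\theta)$ and $\dim_MF=\theta P(1)+(1-\theta)P(0)$. Our formula involves a finite recursion.

\begin{lemma}\label{lem-rec}
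If $P(\theta)<1$, there is a unique finite sequence $0=\tau_0<\cdots<\tau_L<1$, with $L\ge0$, such that
$$
a(\tau_j)+b(\tau_{j+1})=1\quad(0\le j<L),\qquad a(\tau_L)+b(1)\le1 .
$$
\end{lemma}

\begin{theorem}\label{th-BM}
Let $F$ be a Bedford--McMullen carpet and let $u\ne0$. If $\theta$ is rational, assume that $u$ is irrational.

{\rm (i)} The Minkowski dimension of $\pi_uF$ exists and equals its packing dimension. It is $1$ if $\dim_HF\ge1$, and otherwise
\begin{equation}\label{eq-BM}
\dim_M(\pi_uF)=1-\theta^L\bigl[1-\theta P(1)-(1-\theta)a(\tau_L)\bigr].
\end{equation}

{\rm (ii)} Suppose that $\dim_HF<1$. If
\begin{equation}\label{eq-crit}
\log_mM+\sum_{i=1}^M\frac{N_i}{|D|}\log_nN_i\le1,
\end{equation}
then $\dim_M(\pi_uF)=\dim_MF$. Otherwise $\dim_M(\pi_uF)<\min\{1,\dim_MF\}$.
\end{theorem}

Independence of the direction is a planar phenomenon. A Bedford--McMullen \emph{sponge} is defined in the same way as a carpet, with three bases instead of two.

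\begin{prop}\label{prop-sponge}
There is a Bedford--McMullen sponge $K\subset\R^3$, whose bases are distinct primes, such that $\ldim(u\cdot K)>0.846$ for almost every $u\in\R^3$, whereas
$$
\ldim(u\cdot K)<0.845<0.846<\udim(u\cdot K)
$$
for a residual set of $u\in\R^3$. Here $u\cdot K=\{u\cdot z:\ z\in K\}$.
\end{prop}

\subsection{Variational principle for projections.}
The digit in position $k$ of a point of $F$ is seen twice: horizontally at scale $m^{-k}$, and vertically at scale $m^{-k/\theta}$. Scales are therefore linked along geometric progressions. The same happens in the multiplicative subshifts of Kenyon, Peres and Solomyak \cite{KPS}, and we use their method. They maximize a series of entropies with geometric weights, and its self-similarity leads to a nonlinear equation. The solution of the equation makes an average over scales telescope, so that every point is efficiently covered at \emph{some} scale. (This last device goes back to McMullen \cite{McM}.) The two settings correspond as follows.

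\medskip
\begin{center}
\begin{tabular}{|c|c|}
\hline {\bf multiplicative subshifts} & {\bf projections of carpets}\\ \hline\hline
progression $i,qi,q^2i,\ldots$ & chain of digit frequencies\\ \hline
weighted series of entropies & series of truncated entropies (\ref{eq-Phi})\\ \hline
equation $t_v^q=\sum t_w$ & min--max equation (\ref{eq-bellman})\\ \hline
uniform average over scales & average with weights $w_{j+1}-w_j$\\ \hline
\end{tabular}
\end{center}
\medskip

There is a new difficulty, which we first describe informally. Suppose that a homogeneous piece of $F$ meets about $e^{f(t)}$ squares of side $e^{-t}$. Covering arguments bound the logarithm of the number of $e^{-T}$-intervals met by a projection from above by $\min_{t\le T}(f(t)+T-t)$. The methods available for a \emph{prescribed} direction work on short ranges of scales, and give only the lower bound $\int_0^T\min\{1,f'\}$. The two bounds differ when a range with $f'>1$ comes before a range with $f'<1$. We show that they agree after optimizing over the pieces. This amounts to proving that the weights in the last line of the table are nonnegative.

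\section{General result. Variational problem.}

Let $D$ be a finite set, and let $F$ be the attractor of the maps
$$
S_d(x,y)=\bigl(e^{-\lambda_1(d)}x,\ e^{-\lambda_2(d)}y\bigr)+z_d,\qquad d\in D,
$$
where $\lambda_1(d),\lambda_2(d)>0$. We assume that the rectangles $S_d([0,1]^2)$ lie in $[0,1]^2$, have disjoint interiors, and are not all squares. (If they are all squares, $F$ is self-similar and $\dim_HF=\dim_MF$.) Call $F$ {\bf wide} if $\lambda_1(d)<\lambda_2(d)$ for some $d$, and {\bf tall} if $\lambda_1(d)>\lambda_2(d)$ for some $d$; it may be both. We say that $F$ is a {\bf carpet} if the following holds.
\begin{quote}
If $F$ is wide, the projections of any two of the rectangles to the $x$-axis coincide or have disjoint interiors. If $F$ is tall, the same is true for the $y$-axis.
\end{quote}
This includes the constructions of Gatzouras and Lalley \cite{LG} and of Bara\'nski \cite{Bar}. A carpet is {\bf non-arithmetic} if $\lambda_1(d)/\lambda_2(d')\notin\Q$ for some $d,d'\in D$. All carpets of irrational type in the sense of \cite{FJS}, with empty rows and columns disregarded, are non-arithmetic.

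Suppose that $F$ is wide. Digits whose rectangles have the same projection to the $x$-axis form a \emph{column}. For $\nu\in[0,\infty)^D$, let $|\nu|$ be its total mass and let $\bar\nu(d)$ be the mass of the column containing $d$. Put $\chi_i(\nu)=\sum_d\nu(d)\lambda_i(d)$ and
$$
A(\nu)=-\sum_d\nu(d)\log\frac{\bar\nu(d)}{|\nu|},\qquad
B(\nu)=-\sum_d\nu(d)\log\frac{\nu(d)}{\bar\nu(d)} .
$$
Logarithms are natural unless a base is shown. For a probability vector, $A$ is the entropy of the column and $B$ is the conditional entropy of the digit given its column. Both functions are continuous, nonnegative, concave and positively homogeneous of degree one.

A {\bf chain} is a sequence $\bnu=(\nu_j)_{j\ge0}$ of nonzero vectors in $[0,\infty)^D$ such that
$$
\ell_j:=\chi_1(\nu_j)=\chi_2(\nu_{j+1})\ \ \mbox{for all}\ j,\qquad \ell(\bnu):=\sum_{j\ge0}\ell_j<\infty .
$$
It records the digit counts in consecutive segments of a word, \emph{read from the end}. The horizontal scales of segment $j$ are the vertical scales of segment $j+1$. Chains exist: take suitable multiples of a unit mass at a digit with $\lambda_1(d)<\lambda_2(d)$. Define
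\begin{equation}\label{eq-Phi}
\Phi(\bnu)=\sum_{j\ge0}\min\bigl\{\ell_j,\ A(\nu_j)+B(\nu_{j+1})\bigr\},\qquad
s_0(F)=\sup_{\bnu}\frac{\Phi(\bnu)}{\ell(\bnu)} .
\end{equation}
If $F$ is not wide, put $s_0(F)=0$. Finally, let $F^*$ be the reflection of $F$ in the diagonal, and set
$$
s(F)=\max\{s_0(F),s_0(F^*)\}.
$$

\begin{theorem}\label{th-main}
Let $F$ be a carpet and let $\varphi:\R^2\to\R$ be Lipschitz.

{\rm (i)} We have $\udim\varphi(F)\le s(F)$.

{\rm (ii)} Suppose that $F$ is non-arithmetic, and that near some point of $F$ the function $\varphi$ is $C^1$ with both partial derivatives nonzero. Then $\dim_M\varphi(F)=\dim_P\varphi(F)=s(F)$. In particular,
\begin{equation}\label{eq-main}
\dim_M(\pi_uF)=\dim_P(\pi_uF)=s(F)
\end{equation}
for every $u\ne0$.

{\rm (iii)} If $F$ is arithmetic, then (\ref{eq-main}) holds for almost every $u$. If $F$ is also a Bedford--McMullen carpet, then it holds for every irrational $u$.
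\end{theorem}

We now deduce the statements about Bedford--McMullen carpets.

\medskip

\noindent{\em Proof of Lemma~\ref{lem-rec}.}
Since $P$ is convex,
\begin{equation}\label{eq-tangent}
a(\tau)+b(\tau)=P(\tau)+(\theta-\tau)P'(\tau)\le P(\theta)<1 .
\end{equation}
If all $N_i$ are equal, then $a$ and $b$ are constant and $L=0$. Otherwise $b$ is strictly increasing. Suppose that $\tau_j$ is given. If $a(\tau_j)+b(1)\le1$, the sequence must stop. If not, it must continue, and by (\ref{eq-tangent}) exactly one $\tau_{j+1}\in(\tau_j,1)$ solves the equation. Moreover $b(\tau_{j+1})-b(\tau_j)\ge1-P(\theta)$, so the process ends. \qed

\medskip

\noindent{\em Proof of Theorem~\ref{th-BM}.}
By Theorem~\ref{th-main}, we only have to compute $s(F)=s_0(F)$. In a chain we have $|\nu_{j+1}|=\theta|\nu_j|$, and the probability vectors $p_j=\nu_j/|\nu_j|$ are arbitrary. With $a_j=A(p_j)/\log m$ and $b_j=B(p_j)/\log n$, this gives
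\begin{equation}\label{eq-BMvar}
s(F)=(1-\theta)\sup_{(p_j)}\sum_{j\ge0}\theta^j\min\{1,a_j+b_{j+1}\}.
\end{equation}
Let $p^\tau$ give column $i$ a mass proportional to $N_i^\tau$, spread uniformly over the column. For $\tau\ge0$, the Gibbs inequality gives $a_j+\tau b_j/\theta\le P(\tau)$. If $p_j=p^\tau$, then equality holds and $(a_j,b_j)=(a(\tau),b(\tau))$. When $P(\theta)\ge1$, the choice $p_j\equiv p^\theta$ shows that $s(F)=1$.

Let $P(\theta)<1$. Put $\tau_j=w_j=1$ for $j>L$, and $w_j=\tau_jw_{j+1}$ for $j\le L$, so that $w_0=0$. The sum in (\ref{eq-BMvar}) is at most
\begin{align*}
\sum_j\theta^j\bigl[1-w_{j+1}+w_{j+1}(a_j+b_{j+1})\bigr]
&=\sum_j\theta^j\bigl[1-w_{j+1}+w_{j+1}(a_j+\tau_jb_j/\theta)\bigr]\\
&\le\sum_j\theta^j\bigl[1-w_{j+1}+w_{j+1}P(\tau_j)\bigr].
\end{align*}
For $p_j=p^{\tau_j}$ there is equality throughout. Indeed, $a_j+b_{j+1}=1$ for $j<L$, while $a_j+b_{j+1}\le1$ and $w_{j+1}=1$ for $j\ge L$. Hence this choice is optimal, and
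$$
s(F)=1-\theta^L+(1-\theta)\theta^L\bigl(a(\tau_L)+b(1)\bigr)+\theta^{L+1}\bigl(a(1)+b(1)\bigr).
$$
This is less than $1$ by (\ref{eq-tangent}), and it equals (\ref{eq-BM}) because $\theta a(1)+b(1)=\theta P(1)$. Regrouping the optimal sum, we also get
$$
s(F)=(1-\theta)\Bigl[P(0)+\sum_{j\ge1}\theta^j\bigl(P(\tau_j)+(1-\tau_j)P'(\tau_j)\bigr)\Bigr].
$$
If $L=0$, this is $\dim_MF$. If $L\ge1$, it is smaller, since then $P$ is strictly convex and $\tau_1<1$. Finally, $L=0$ means $a(0)+b(1)\le1$, which is (\ref{eq-crit}). \qed

\subsection{Scheme of the proof.}
Theorem~\ref{th-main} rests on two propositions. The first provides the potential with which the covering estimates telescope. Its essential feature is the inequality $w'\ge w$.

\begin{prop}\label{prop-pot}
Let $F$ be a wide carpet and let $s_0(F)\le s<1$. There is a continuous function $\kappa$ on $[0,1]$, with $\kappa(0)\le0$, such that for every $w\in[0,1]$ there exists $w'\in[w,1]$ satisfying
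\begin{equation}\label{eq-pot}
w'A(\nu)+wB(\nu)+(1-w'-s)\chi_1(\nu)\le\kappa(w)\chi_2(\nu)-\kappa(w')\chi_1(\nu)
\end{equation}
for all $\nu\in[0,\infty)^D$.
\end{prop}

The second is a local form of the lower bound.

\begin{prop}\label{prop-low}
Let $F$ be a wide carpet. There is a set $\Uk\subset\R\setminus\{0\}$ of full measure with the following property. If $\varphi$ is $C^1$ near $z\in F$, and $\nabla\varphi(z)$ is a nonzero multiple of $(1,u)$ with $u\in\Uk$, then
$$
\ldim\varphi(F\cap V)\ge s_0(F)\quad\mbox{for every small ball $V$ centered at $z$}.
$$
If $F$ is non-arithmetic, one can take $\Uk=\R\setminus\{0\}$. If $F$ is an arithmetic Bedford--McMullen carpet, one can take $\Uk=\R\setminus\Q$.
\end{prop}

They are proved in Sections~\ref{sec-pot} and~\ref{sec-main}, respectively.

\section{Examples}

\begin{example}[two columns]
Let $m=3$, $M=2$ and $(N_1,N_2)=(1,3)$.
\end{example}

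In terms of $p=3^\tau/(1+3^\tau)\in[\frac12,\frac34]$, we have $b=\theta p$ and $a=-p\log_3p-(1-p)\log_3(1-p)$. For $n=8$ we find $a(0)+b(1)=1.027\ldots>1$. The first step of the recursion gives $p=(1-\log_32)/\theta$, and then $a(\tau_1)+b(1)=0.953\ldots<1$. So $L=1$. As $\theta P(1)=2/3$, formula (\ref{eq-BM}) yields Proposition~\ref{prop-ex}. The table compares several values of $n$, to four decimals.
\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline $n$ & $L$ & $\dim_HF$ & $\dim_M(\pi_uF)$ & $\dim_MF$\\ \hline\hline
6 & 7 & 0.9882 & 0.9991 & 1.0178\\ \hline
7 & 2 & 0.9563 & 0.9819 & 0.9871\\ \hline
8 & 1 & 0.9329 & 0.9627 & 0.9643\\ \hline
10 & 0 & 0.9004 & 0.9320 & 0.9320\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{example}[pinned distances]
Let $F$ be a non-arithmetic carpet and let $z_0\in\R^2$. Unless $F$ lies in the union of the horizontal and vertical lines through $z_0$, the set $\{|z-z_0|:\ z\in F\}$ has Minkowski and packing dimension $s(F)$.
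\end{example}

This is Theorem~\ref{th-main}(ii) with $\varphi(z)=|z-z_0|$.

\begin{example}[a sponge]
Let $Q=2^{40}$. Choose primes $m_1\in(Q^{10},2Q^{10})$, $m_2\in(Q^{20},2Q^{20})$ and $m_3\in(Q^{40},2Q^{40})$. The sponge $K$ with these bases and with the digit set
$$
\{(i,0,0):\ 1\le i\le Q^6\}\ \cup\ \{(0,j,l):\ 0\le j<Q^4,\ 0\le l<Q^{12}\}
$$
has the properties stated in Proposition~\ref{prop-sponge}.
\end{example}

To see this, say that the $p$-th digits of the three coordinates have \emph{levels} $p$, $2p$ and $4p$. The digits of level at most $t$ determine a point up to $O(Q^{-10t})$. Let $k$ be a multiple of $4$ and put $r=Q^{-40k}$. For a set of integers $\Omega\subset[1,4k]$, let $K_\Omega$ consist of the points of $K$ for which the positions $p\le4k$ carrying a triple $(0,j,l)$ are exactly those in $\Omega$. Within $K_\Omega$ the digits of level at most $4k$ can be chosen independently of each other. For those of level at most $t\le 4k$ there are $Q^{f_\Omega(t)}$ choices, where
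$$
f_\Omega(t)=6\,\#([1,t]\setminus\Omega)+4\,\#([1,t/2]\cap\Omega)+12\,\#([1,t/4]\cap\Omega)
$$
and $\#$ counts integers. For $\Omega=[1,k]$, this function has the values $0,5k,16k,34k$ at $t=0,k,2k,4k$, and is linear in between up to $O(1)$. In particular, it is at least $10t-6k-O(1)$.

\smallskip
\emph{Typical directions.} Let $\Omega=[1,k]$. Take independent random points $z,z'\in K_\Omega$, choosing the digits of level at most $4k$ uniformly and setting the others to zero. They coincide with probability $Q^{-34k}$. With probability $O(Q^{6k-10t})$ the lowest level at which they differ is $t$. In that case $|z-z'|\ge\frac12(2Q^{10})^{-t}$, because the digits in base $m_i$ are at most $(m_i-1)/2$. Within a fixed ball, the set of $u$ with $|u\cdot(z-z')|\le r$ has measure $O(r/|z-z'|)$. Thus $q_k(u)=\Prob(|u\cdot(z-z')|\le r)$ has integral $O(16^kQ^{-34k})$ over the ball.

By the Borel--Cantelli lemma, for almost every $u$ we have $q_k(u)\le32^kQ^{-34k}$ for all large $k$. By the Cauchy--Schwarz inequality, $u\cdot K$ then meets at least $32^{-k}Q^{34k}$ intervals of the $r$-grid. So it contains at least $\frac12 32^{-k}Q^{34k}$ points at mutual distances greater than $r$. Hence
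$$
\ldim(u\cdot K)\ge\frac{34\cdot40-5}{1600}>0.846\quad\mbox{for almost every } u.
$$
For each $k$, the existence of such points is an open condition on $u$. It therefore holds for infinitely many $k$ on a dense $G_\delta$ set, and there $\udim(u\cdot K)>0.846$.

\smallskip
\emph{Resonant directions.} (Residual sets of resonant parameters were used for Cantor measures in \cite{NPS}.) Put $\rho=(8Q^{20})^{-k}$. The lattice
$$
\Gamma_k=\rho\,\bigl(m_1^{2k}\Z\times m_2^{k}\Z\times m_3^{k/2}\Z\bigr)
$$
has mesh at most $2^{-k}$. So a residual set of $u$ satisfies ${\rm dist}(u,\Gamma_k)<Q^{-40k}$ for infinitely many $k$. Fix such $u$ and $k$, and take $u'\in\Gamma_k$ with $|u-u'|<r$.

Write $f=f_\Omega$. For $z\in K_\Omega$, let $z^-$ be the contribution of the digits of level at most $2k$. The number $u'\cdot z^-$ belongs to $\rho\Z$, and it lies in one of $Q^{f(k)}$ intervals of length $O(Q^{-10k})$. So it takes $O(8^kQ^{f(k)+10k})$ values. It also takes at most $Q^{f(2k)}$ values. We use the geometric mean of these bounds with weights $\frac13,\frac23$, and multiply by the $Q^{f(4k)-f(2k)}$ choices of the digits with levels in $(2k,4k]$. It follows that $u\cdot K_\Omega$ is covered by $O(2^kQ^{g+10k/3})$ intervals of length $r$, where
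$$
g=f(4k)-\tfrac13\bigl(f(2k)-f(k)\bigr).
$$
A position $p\le k$ contributes at least $32/3$ to $g$ if $p\in\Omega$, and $6$ if not. A position in $(k,2k]$ contributes $4$ in both cases. A position in $(2k,4k]$ contributes $0$ if $p\in\Omega$, and $6$ if not. Hence $g$ is maximal for $\Omega=[1,k]$, where $g+10k/3=101k/3$. There are $16^k$ sets $\Omega$, so
$$
\ldim(u\cdot K)\le\frac{40\cdot101/3+5}{1600}<0.845 .
$$
This proves Proposition~\ref{prop-sponge}. \qed

\section{Proof of Proposition~\ref{prop-pot}}\label{sec-pot}

Let $\Delta=\{\nu\in[0,\infty)^D:\ \chi_2(\nu)=1\}$, and let $\Ck$ be the convex set of chains with $\nu_0\in\Delta$. Define
\begin{equation}\label{eq-kappa}
\kappa(w)=\sup_{\bnu\in\Ck}\bigl[wB(\nu_0)+\Phi(\bnu)-s\,\ell(\bnu)\bigr],\qquad 0\le w\le1 .
\end{equation}
We have $\Phi\le s\ell$, and $B$ is bounded on $\Delta$. So $\kappa$ is finite, convex and Lipschitz, and $\kappa(0)\le0$.

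\medskip
\noindent{\em The equation for $\kappa$.}
For $\bnu\in\Ck$ put $\bnu'=\ell_0^{-1}(\nu_1,\nu_2,\ldots)$. The map $\bnu\mapsto(\nu_0,\bnu')$ is a bijection from $\Ck$ onto $\Delta\times\Ck$. The first term of $\Phi(\bnu)$ is the minimum of $(1-w')\ell_0+w'(A(\nu_0)+B(\nu_1))$ over $w'\in[0,1]$. Hence the bracket in (\ref{eq-kappa}) equals $\min_{w'}G(\bnu,w')$, where
\begin{align*}
G(\bnu,w')={}&w'A(\nu_0)+wB(\nu_0)+(1-w'-s)\ell_0\\
&+w'B(\nu_1)+\sum_{j\ge1}\bigl(\min\{\ell_j,A(\nu_j)+B(\nu_{j+1})\}-s\ell_j\bigr).
\end{align*}
By homogeneity, the second line equals $\ell_0[w'B(\nu_0')+\Phi(\bnu')-s\,\ell(\bnu')]$. Its supremum over $\bnu'\in\Ck$ is $\ell_0\kappa(w')$.

Fan's minimax theorem \cite{Fan} states that $\sup\min=\min\sup$ for a real function which is concave in a variable ranging over a convex set, and convex and continuous in a variable ranging over a compact convex set. It applies to $G$, which is concave in $\bnu$ and affine in $w'$. We obtain
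\begin{equation}\label{eq-bellman}
\kappa(w)=\min_{0\le w'\le1}\ \max_{\nu\in\Delta}\Bigl[w'A(\nu)+wB(\nu)+\bigl(1-w'-s+\kappa(w')\bigr)\chi_1(\nu)\Bigr].
\end{equation}
Let $W(w)$ be the set of $w'$ attaining the minimum. By homogeneity, (\ref{eq-pot}) holds for all $\nu$ whenever $w'\in W(w)$. The maximum in (\ref{eq-bellman}) is continuous in $(w,w')$ and convex in $w'$. So each $W(w)$ is a nonempty closed interval, and the graph of $W$ is compact.

\medskip
\noindent{\em There are no fixed points below $1$.}
Suppose that $w\in W(w)$ and $w<1$. Take $\bnu\in\Ck$, apply (\ref{eq-pot}) with $w'=w$ to each $\nu_j$, and add up. All series converge, since $A$, $B$ and $\chi_2$ are $O(\chi_1)$. The right side telescopes to $\kappa(w)$. As $\sum_j(A(\nu_j)+B(\nu_{j+1}))\ge\Phi(\bnu)$, we get
\begin{align*}
\kappa(w)&\ge wB(\nu_0)+w\Phi(\bnu)+(1-w-s)\ell(\bnu)\\
&=\bigl[wB(\nu_0)+\Phi(\bnu)-s\,\ell(\bnu)\bigr]+(1-w)\bigl(\ell(\bnu)-\Phi(\bnu)\bigr).
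\end{align*}
The last term is at least $(1-w)(1-s)\min_\Delta\chi_1$, which is a positive constant. Taking the supremum over $\bnu$ contradicts (\ref{eq-kappa}).

\medskip
\noindent{\em Monotonicity.}
The sets
$$
\{w:\ W(w)\cap[w,1]\ne\emptyset\}\quad\mbox{and}\quad\{w:\ W(w)\cap[0,w]\ne\emptyset\}
$$
are closed and cover $[0,1]$. A common point satisfies $w\in W(w)$, because $W(w)$ is an interval. So they have no common point in $[0,1)$. The first set contains $0$. By connectedness it contains $[0,1)$, and being closed it is all of $[0,1]$. \qed

\section{Proof of the main theorem \ref{th-main}}\label{sec-main}

A sequence $\omega\in D^{\mathbb N}$ is an \emph{address} of the point $\lim_k S_{\omega_1}\circ\cdots\circ S_{\omega_k}(0)\in F$. We call $X_k=\sum_{i\le k}\lambda_1(\omega_i)$ and $Y_k=\sum_{i\le k}\lambda_2(\omega_i)$ the \emph{horizontal} and \emph{vertical depths} after $k$ digits. The columns of the first $k$ digits determine the abscissa up to $e^{-X_k}$. The digits themselves determine the ordinate up to $e^{-Y_k}$.

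\medskip

\noindent{\em Proof of Theorem~\ref{th-main}(i).}
We sort addresses by their digit counts in suitable segments, as Banaji and Kolossv\'ary \cite{BK} did for the intermediate dimensions of Bedford--McMullen carpets. We may assume that $s:=s(F)<1$. Fix $\eps\in(0,1)$ and let $T$ be large. Implied constants depend only on the carpet and on $\varphi$.

Given $\omega$, let $k_0$ be the first index with $\min\{X_k,Y_k\}\ge T$. If $X_{k_0}<Y_{k_0}$, then $F$ is wide; if $X_{k_0}>Y_{k_0}$, then $F$ is tall; and in any case it is one or the other. By symmetry, it suffices to assume that $F$ is wide and to treat the addresses with $X_{k_0}\le Y_{k_0}$. For them, $T\le X_{k_0}\le T+O(1)$ and $Y_{k_0}=O(T)$.

As long as $Y_{k_j}-X_{k_j}>\eps T$, let $k_{j+1}$ be the first index with $Y_k\ge X_{k_j}$. Then $k_{j+1}<k_j$ and
$$
X_{k_{j+1}}\le X_{k_j}\le Y_{k_{j+1}}\le X_{k_j}+O(1).
$$
Each step lowers the vertical depth by at least $\eps T-O(1)$, so we stop at some $k_J$ with $J=O(1/\eps)$. Put $k_{J+1}=0$, and for $j\le J$ let $\nu_j$ count the digits in positions $(k_{j+1},k_j]$. By construction,
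\begin{equation}\label{eq-match}
\begin{gathered}
\chi_2(\nu_j)=\chi_1(\nu_{j-1})+O(1)\quad(1\le j<J),\\
0\le\chi_2(\nu_J)-\chi_1(\nu_J)\le\eps T,\qquad \chi_1(\nu_{J-1})\le\eps T\ \ \mbox{if}\ J\ge1 .
\end{gathered}
\end{equation}
There are at most $T^{O(1/\eps)}$ possible lists $(\nu_0,\ldots,\nu_J)$. Fix one, and let $F'$ be the set of points having an address with this list.

We cover $\varphi(F')$ in $J+1$ ways. At most $e^{A(\nu)+B(\nu)}$ words have digit count $\nu$, and they have at most $e^{A(\nu)}$ different sequences of columns. For $i<J$, prescribe the digits up to position $k_{i+1}$ and the columns up to position $k_i$. For $i=J$, prescribe the digits up to position $k_J$. In both cases the point is confined to a square of side $e^{-X_{k_i}}$. The image of this square is covered by $O(e^{X_{k_0}-X_{k_i}})$ intervals of length $e^{-T}$. So for each $i\le J$, the set $\varphi(F')$ is covered by $O(e^{c_i})$ such intervals, where
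\begin{align*}
c_i&=\sum_{j<i}\chi_1(\nu_j)+\sum_{j\ge i}A(\nu_j)+\sum_{j>i}B(\nu_j)\qquad(i<J),\\
c_J&=\sum_{j<J}\chi_1(\nu_j)+A(\nu_J)+B(\nu_J).
\end{align*}

By Proposition~\ref{prop-pot}, there are $0=w_0\le w_1\le\cdots\le1$ such that (\ref{eq-pot}) holds for each pair $(w,w')=(w_j,w_{j+1})$. The same proposition gives (\ref{eq-pot}) for the pair $(1,1)$. Since the sequence is nondecreasing,
$$
\bar c=\sum_{i<J}(w_{i+1}-w_i)c_i+(1-w_J)c_J
$$
is a convex combination of the $c_i$. Collecting terms and using $X_{k_0}=\sum_{j\le J}\chi_1(\nu_j)$, we find
\begin{align*}
\bar c-sX_{k_0}
={}&\sum_{j<J}\bigl[w_{j+1}A(\nu_j)+w_jB(\nu_j)+(1-w_{j+1}-s)\chi_1(\nu_j)\bigr]\\
&+A(\nu_J)+B(\nu_J)-s\chi_1(\nu_J)\\
\le{}&\sum_{j<J}\bigl[\kappa(w_j)\chi_2(\nu_j)-\kappa(w_{j+1})\chi_1(\nu_j)\bigr]
+\kappa(1)\bigl[\chi_2(\nu_J)-\chi_1(\nu_J)\bigr].
\end{align*}
By (\ref{eq-match}), the last sum telescopes up to an error $O(J)$. The term $\kappa(0)\chi_2(\nu_0)$ is nonpositive, and the other remaining terms are $O(\eps T)$. Therefore
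$$
\min_ic_i\le\bar c\le sT+O(\eps T+1/\eps).
$$
Summing over the lists and letting $T\to\infty$ gives $\udim\varphi(F)\le s+O(\eps)$. As $\eps$ is arbitrary, (i) follows. \qed

\medskip

We turn to the lower bound, and assume that $F$ is wide. We follow the scheme of Peres and Shmerkin \cite{PS}, in the entropy form of Hochman and Shmerkin \cite{HS}: a projection theorem is applied on short ranges of scales, where the slope moves by a rotation. This scheme was used for stationary constructions on carpets in \cite{FJS,FFSa}. Here the digit frequencies change along a chain.

For a bounded random variable $Z$, let $H_t(Z)$ be the Shannon entropy of $\lfloor e^tZ\rfloor$, and let $H_t(Z|\Gk)$ be its conditional entropy given a $\sigma$-algebra $\Gk$. The latter changes by $O(1)$ if we add to $Z$ a $\Gk$-measurable variable, or a variable of size $O(e^{-t})$. For $t\ge0$ we have
\begin{equation}\label{eq-incr}
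H_{r+t}(Z)-H_r(Z)\ge\max\bigl\{0,\ H_{r+t}(Z|\Gk)-H_r(Z|\Gk)\bigr\}-\log2 .
\end{equation}
Indeed, let $U=\lfloor e^rZ\rfloor$ and $U'=\lfloor e^{r+t}Z\rfloor$. The left side is $H(U'|U)-H(U|U')$. Here $H(U|U')\le\log2$, and $H(U'|U)\ge H(U'|U,\Gk)\ge H(U'|\Gk)-H(U|\Gk)$.

For a nonzero vector $\nu$ of nonnegative integers, a \emph{$\nu$-block} is a word with digit count $\nu$. Let $e^{\hat A(\nu)}$ be the number of column sequences of $\nu$-blocks. Each of them comes from the same number of blocks, which we denote by $e^{\hat B(\nu)}$. By Stirling's formula, $\hat A(N\nu)/N\to A(\nu)$ and $\hat B(N\nu)/N\to B(\nu)$ as $N\to\infty$.

To a pair $(\nu,\nu')$ of such vectors we attach the numbers
$$
\alpha=\chi_1(\nu),\qquad\beta=\chi_2(\nu'),\qquad\gamma=\min\Bigl\{1,\ \frac{\hat A(\nu)}\alpha+\frac{\hat B(\nu')}\beta\Bigr\}.
$$
Let $\xi$ be the abscissa of a point whose address consists of independent uniform $\nu$-blocks. Independently, let $\eta$ be the ordinate of a point whose address consists of independent uniform $\nu'$-blocks. Let $\Kk$ be generated by the columns of the second address, and put
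$$
E_t(u)=H_t(\xi+u\eta\,|\,\Kk).
$$

\begin{lemma}\label{lem-local}
We have $\liminf_{t\to\infty}E_t(u)/t\ge\gamma$ for almost every $u$. For an arithmetic Bedford--McMullen carpet this holds for every irrational $u$.
\end{lemma}

\noindent{\em Proof.}
The first part is Kaufman's argument \cite{Kau}. The first $k$ blocks place $\xi$ in one of $e^{k\hat A(\nu)}$ equally likely, non-overlapping intervals of length $e^{-k\alpha}$. Given $\Kk$, the same holds for $\eta$, with $\hat B(\nu')$ and $\beta$. So if $z,z'$ are conditionally independent copies of $(\xi,\eta)$ given $\Kk$, then $\Prob(|z-z'|\le r)=O(r^\gamma)$. Put $q_t(u)=\Prob(|\pi_u(z-z')|\le e^{-t})$. For a bounded interval $I$ and $t\ge1$,
$$
\int_Iq_t(u)\,du=O\Bigl({\mathbb E}\min\Bigl\{1,\frac{e^{-t}}{|z-z'|}\Bigr\}\Bigr)=O(te^{-\gamma t}).
$$
By the Borel--Cantelli lemma and monotonicity in $t$, we get $q_t(u)=O_u(t^3e^{-\gamma t})$ for almost every $u$. Jensen's inequality gives $E_t(u)\ge-\log q_t(u)$, and the first claim follows.

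For the second claim we use the following case of a result of Saglietti, Shmerkin and Solomyak \cite[Theorems 1.2 and 1.3]{SSS}, which extends Hochman's theorem \cite{Hoch} to random measures.
\begin{quote}
Let $Q>1$. Draw sets $\Sigma_1,\Sigma_2,\ldots$ independently, with a common law, from a finite family of $N$-element subsets of $\R$, where $N\ge2$. Given these sets, let $\sigma_k\in\Sigma_k$ be independent and uniform. Then the conditional law of $\sum_k\sigma_kQ^{-k}$ is almost surely exact dimensional, with a non-random dimension. If this dimension is less than $\min\{1,\log_QN\}$, then $k^{-1}\log\delta_k\to-\infty$ in probability. Here $\delta_k$ is the least distance between the $k$-th partial sums for two different choices of $(\sigma_1,\ldots,\sigma_k)$.
\end{quote}
We may assume that $\gamma>0$. Choose positive integers $p,p'$ with $p\alpha=p'\beta$. Then $Q=e^{p\alpha}$ is an integer. Grouping the blocks, we write $\xi=\sum\xi_kQ^{-k}$ and $\eta=\sum\eta_kQ^{-k}$ with integer digits in $[0,Q)$. Since $u$ is irrational, the variables $\sigma_k=\xi_k+u\eta_k$, conditioned on $\Kk$, are as above with $\log N=p\hat A(\nu)+p'\hat B(\nu')$. Thus $\min\{1,\log_QN\}=\gamma$.

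We have $\delta_k=Q^{-k}|i+ui'|$ for some integers $(i,i')\ne(0,0)$ with $|i'|<Q^k$. If a continued fraction denominator $q$ of $u$ lies in $[Q^k,Q^{k+1})$, then $|i+ui'|\ge1/(2q)$. So $\delta_k\ge\frac12Q^{-2k-1}$ along a non-random infinite sequence of $k$. The dimension is therefore at least $\gamma$, and Fatou's lemma gives the claim. \qed

\medskip

\noindent{\em Proof of Proposition~\ref{prop-low}.}
If $F$ is non-arithmetic, let $\Uk=\R\setminus\{0\}$. Otherwise, the numbers $\lambda_i(d)$ generate a discrete group $\Lambda\subset\R$. We then let $\Uk$ consist of those $u\ne0$ for which the conclusion of Lemma~\ref{lem-local} holds at $ue^{-v}$, for all $v\in\Lambda$ and all pairs $(\nu,\nu')$. This set has full measure. For a Bedford--McMullen carpet the numbers $e^{-v}$ are rational, so $\Uk$ contains all irrationals. We may assume that $\nabla\varphi(z)=(1,u)$ with $u\in\Uk$. Fix $\eps>0$.

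\smallskip
\emph{Step 1: a finite list of blocks.}
Choose a chain and an integer $J\ge1$ such that the terms with $j<J$ in (\ref{eq-Phi}) add up to more than $(s_0(F)-\eps)\ell(\bnu)$. Replace $\nu_{J+1}$ by $\sum_{j>J}\nu_j$ and discard the later vectors. For any list $\nu_0,\ldots,\nu_{J+1}$, put $T=\sum_i\chi_1(\nu_i)$ and
$$
I_j=\Bigl[\sum_{i>j}\chi_1(\nu_i),\ \sum_{i\ge j}\chi_1(\nu_i)\Bigr]\cap\Bigl[\sum_{i>j+1}\chi_2(\nu_i),\ \sum_{i\ge j+1}\chi_2(\nu_i)\Bigr],\qquad j<J.
$$
These are non-overlapping subintervals of $[0,T]$. For our list the two intervals defining $I_j$ coincide and have length $\ell_j$. Hence
$$
\sum_{j<J}|I_j|\min\Bigl\{1,\ \frac{A(\nu_j)}{\chi_1(\nu_j)}+\frac{B(\nu_{j+1})}{\chi_2(\nu_{j+1})}\Bigr\}>(s_0(F)-\eps)T .
$$
This inequality, and the positivity of the $|I_j|$, survive scaling and small perturbations of the list. So we may take the $\nu_j$ rational.

If $F$ is non-arithmetic, we may also arrange that $\chi_1(\nu_j)/\chi_2(\nu_{j+1})\notin\Q$ for all $j<J$. Indeed, $(\nu,\nu')\mapsto\chi_1(\nu)\wedge\chi_2(\nu')$ is then a nonzero $\Q$-bilinear map from $\Q^D\times\Q^D$ to $\R\wedge_\Q\R$. So the rational lists to be avoided lie in the zero set of a nonzero polynomial.

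Finally, multiply the list by a large integer which clears the denominators. Let $\alpha_j,\beta_j,\gamma_j$ and $E^j_t$ be the objects attached to the pair $(\nu_j,\nu_{j+1})$. By Stirling's formula,
\begin{equation}\label{eq-list}
\sum_{j<J}|I_j|\gamma_j>(s_0(F)-\eps)T .
\end{equation}

\smallskip
\emph{Step 2: a random point.}
Let $h$ be a large integer and put $t_j=h\alpha_j$. By Lemma~\ref{lem-local}, we can assume that for each $j<J$ the inequality
\begin{equation}\label{eq-good}
E^j_{t_j}(ue^{-v})\ge(\gamma_j-\eps)t_j
\end{equation}
holds in the following sense. In the arithmetic case it holds for each $v$ in the finite set $\Lambda\cap[0,\beta_j)$. In the non-arithmetic case it holds after averaging over $v\in[0,\beta_j)$, by Fatou's lemma.

Choose an initial word of an address of $z$, so long that its rectangle $R$ lies in $V$ and $|\nabla\varphi-(1,u)|\le e^{-\max_jt_j}$ on $R$. For a large integer $k$, continue this word by $k$ uniform $\nu_{J+1}$-blocks, then $k$ uniform $\nu_J$-blocks, and so on down to $\nu_0$, all independent. End with a fixed infinite sequence. Let $\zeta\in F\cap V$ be the point with this address, and let $Z=\varphi(\zeta)$. The depths at which the blocks start are not random. Below, $O(\cdot)$ has constants depending only on $u$, and $o(\cdot)$ refers to $k\to\infty$ with everything else fixed.

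\smallskip
\emph{Step 3: entropy on a short range of scales.}
Fix $j<J$. The $\nu_j$-blocks start at horizontal depths spaced $\alpha_j$ apart, and the $\nu_{j+1}$-blocks start at vertical depths spaced $\beta_j$ apart. Both progressions run through $kI_j$, except for end pieces of bounded length. So there is an arithmetic progression $\Rk_j$, with difference $t_j$ and $k|I_j|/t_j-o(k)$ terms, such that each $r\in\Rk_j$ has these properties:
\begin{itemize}
\item $[r,r+t_j]\subset kI_j$;
\item a run of $h$ consecutive $\nu_j$-blocks starts at horizontal depth $r$;
\item a run of $\lceil t_j/\beta_j\rceil$ consecutive $\nu_{j+1}$-blocks starts at vertical depth $r+v_r$, where $0\le v_r<\beta_j$.
\end{itemize}
Call these the horizontal run and the vertical run. The vertical run ends before the horizontal one begins. Let $\Gk$ be generated by the digits before the vertical run and the columns of the digits before the horizontal run. Then
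$$
\zeta=\zeta_0+e^{-r}\bigl(\xi',\ e^{-v_r}\eta'\bigr)+O(e^{-r-t_j}).
$$
Here $\zeta_0\in R$ is $\Gk$-measurable, $\xi'$ is the abscissa of the lower left corner of the rectangle coded by the horizontal run alone, and $\eta'$ is the corresponding ordinate for the vertical run. By the choice of $R$,
$$
Z=\varphi(\zeta_0)+e^{-r}\bigl(\xi'+ue^{-v_r}\eta'\bigr)+O(e^{-r-t_j}).
$$

The horizontal run is independent of $\Gk$ and the vertical run taken together. About the vertical run, $\Gk$ reveals exactly its columns. So $(\xi',\eta')$ given $\Gk$ has the same random conditional law as the truncation of $(\xi,\eta)$ to these numbers of blocks, given $\Kk$. Truncation changes $\xi$ and $\eta$ by at most $e^{-t_j}$. It follows that
$$
H_r(Z|\Gk)=O(1),\qquad H_{r+t_j}(Z|\Gk)=E^j_{t_j}(ue^{-v_r})+O(1).
$$
By (\ref{eq-incr}),
\begin{equation}\label{eq-step}
H_{r+t_j}(Z)-H_r(Z)\ge E^j_{t_j}(ue^{-v_r})-O(1).
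\end{equation}

\smallskip
\emph{Step 4: summation.}
In the arithmetic case $v_r\in\Lambda$, so (\ref{eq-good}) applies to every $r\in\Rk_j$. In the non-arithmetic case, $v_{r+t_j}\equiv v_r-t_j\pmod{\beta_j}$ and $t_j/\beta_j$ is irrational. So the $v_r$ become equidistributed in $[0,\beta_j)$ as $k\to\infty$, uniformly in the first term. The bounded function $v\mapsto E^j_{t_j}(ue^{-v})$ varies by $O(1)$ on subintervals of length $e^{-t_j}$. Its mean over the $v_r$ is therefore at least its mean over $[0,\beta_j)$, minus $O(1)+o(1)$. In both cases, (\ref{eq-good}) and (\ref{eq-step}) give
$$
\sum_{r\in\Rk_j}\bigl(H_{r+t_j}(Z)-H_r(Z)\bigr)\ge k|I_j|\bigl(\gamma_j-\eps-O(1/t_j)\bigr)-o(k).
$$
The intervals $[r,r+t_j]$, for $j<J$ and $r\in\Rk_j$, do not overlap and leave at most $J+1$ gaps in $[0,kT]$. By (\ref{eq-incr}), the entropy decreases by at most $\log2$ across a gap. If $h$ is large enough, (\ref{eq-list}) now yields
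$$
H_{kT}(Z)\ge(s_0(F)-3\eps)kT-o(k).
$$
The set $\varphi(F\cap V)$ meets at least $\exp H_{kT}(Z)$ intervals of the $e^{-kT}$-grid. This holds for all large $k$, so $\ldim\varphi(F\cap V)\ge s_0(F)-3\eps$. \qed

\medskip

\noindent{\em Proof of Theorem~\ref{th-main}(ii) and (iii).}
Apply Proposition~\ref{prop-low} to whichever of $F$ and $F^*$ are wide. Reflection replaces $u$ by $1/u$, and the reflection of a Bedford--McMullen carpet is not wide. So in each of the cases listed in the theorem, with $\varphi=\pi_u$ in (iii), there is an open ball $V_0$ meeting $F$ such that
$$
\ldim\varphi(F\cap V)\ge s(F)\quad\mbox{for every open $V\subset V_0$ which meets $F$}.
$$
Together with (i), this gives $\dim_M\varphi(F)=s(F)$. It also shows that every nonempty relatively open subset of the compact set $\varphi(\overline{F\cap V_0})$ has upper Minkowski dimension $s(F)$. A compact set with this property has packing dimension $s(F)$; see \cite[Corollary 3.9]{Falc}. Hence $s(F)\le\dim_P\varphi(F)\le\udim\varphi(F)=s(F)$. \qed

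\section{Concluding remarks}

1. Rational values of $u$ must be excluded from Theorem~\ref{th-BM} when $\theta$ is rational. Let $C$ be the set of numbers in $[0,1]$ with digits $0$ and $1$ in base $5$. Then $C\times C$ is a carpet with $m=5$, $n=25$ and $s(C\times C)=\log_54$, but $C+C$ has dimension $\log_53$. For general arithmetic carpets we have not identified the exceptional directions.

\medskip

2. The lower bound uses the separation of the columns. We do not know the answer for diagonal self-affine sets whose columns overlap in an arbitrary way.

\medskip

3. In Proposition~\ref{prop-sponge} the resonances occur only along a sequence of scales, and they lower $\ldim$. This leaves open whether, for sponges with multiplicatively independent bases, the upper Minkowski and packing dimensions of $u\cdot K$ are the same for all $u$ with nonzero coordinates.

\end{document}
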